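\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\LARGE\bf Exact formulas for field concentrations in rough periodic media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lipton bounded the limiting $L^p$ norm of the gradient field in a fine composite from below by a moment of the corrector matrix, and showed that the bound is attained for H\"older continuous conductivities. We study attainment in the interior of a periodic medium whose conductivity is only measurable. In source-free regions of the plane the bound is attained at every contrast and for every $2\le p\le\infty$ for which the corrector matrix is in $L^p$. With sources in $L^r$ and contrast $K^2$, it is attained for all such planar microstructures if and only if $p<2K/(K-1)$ or $K<2-2/r$. In dimension $n\ge3$ there is a finite critical contrast even without sources. It lies between $1.7$ and $4$ for $n=3$, and its distance from $1$ has exact order $n^{-1/2}$. The main tool is a pointwise factorization of the actual field through the corrector matrix.
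\end{abstract}

\section{Introduction}

Dielectric breakdown and similar failure mechanisms respond to the largest values of a field, which in a composite occur at corners and other singular points of the microgeometry. One would like to predict these values from a computation on a single period cell. This paper examines when that prediction is exact, with no smoothness assumption that would exclude the singular points.

Let $Q=(-\frac12,\frac12)^n$, $n\ge2$. The conductivity $A(y)$ is a measurable, symmetric, $Q$-periodic matrix with
\[
\alpha I\le A(y)\le\beta I,\qquad 0<\alpha<\beta .
\]
We call $\beta/\alpha$ the contrast and put $K=\sqrt{\beta/\alpha}$. A weak solution of $\dv(A\nabla v)=0$ is called $A$-harmonic. For $\xi\in\R^n$ let $\Phi_\xi$ be the $A$-harmonic function for which $\Phi_\xi(y)-\xi\cdot y$ is periodic with mean zero. The corrector matrix and the effective conductivity are defined by
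\[
P(y)\xi=\nabla\Phi_\xi(y),\qquad A^E=\int_QAP\,dy .
\]
For $\ep=1,\frac12,\frac13,\dots$ write $A^\ep(x)=A(x/\ep)$, and likewise for other periodic functions. Put $\Phi^\ep_\xi(x)=\ep\Phi_\xi(x/\ep)$. Balls are denoted by $B(x,t)$, and $B_t=B(0,t)$.

Given a bounded domain $\Omega$ and $f\in L^2(\Omega)$, consider any sequence satisfying
\begin{equation}\label{eq}
-\dv(A^\ep\nabla u^\ep)=f\ \text{ in }\Omega,\qquad u^\ep\rightharpoonup u^H\ \text{ in }H^1(\Omega).
\end{equation}
Then $-\dv(A^E\nabla u^H)=f$. No boundary condition is imposed, so $\Omega$ may be one ply of a piecewise periodic structure. Throughout, $D$ is a nonempty open set with $\overline D\subset\Omega$, and $\chi$ is the indicator of a periodic measurable set, such as one phase or all of $\R^n$.

In this setting the main results of Lipton \cite[Theorems 1.2 and 1.3]{L} read
\[
\liminf_{\ep\to0}\|\chi^\ep\nabla u^\ep\|_{L^p(D)}\ \ge\ \|\chi(y)P(y)\nabla u^H(x)\|_{L^p(D\times Q)},\qquad 2\le p<\infty .
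\]
He obtains equality for H\"older continuous $A$, in a range of $p$ determined by $f$, and expects it for further classes of coefficients and sources. Our subject is therefore the formula
\begin{equation}\label{formula}
\lim_{\ep\to0}\|\chi^\ep\nabla u^\ep\|_{L^p(D)}=\|\chi(y)P(y)\nabla u^H(x)\|_{L^p(D\times Q)} .
\end{equation}

For $1<\gamma<2$ define
\[
N_n(\gamma)=\left(1+\max_{\ell=1,2}\frac{\ell(\ell+n-2)(2\gamma+n-2)^2}{(\gamma-\ell)^2(\gamma+\ell+n-2)^2}\right)^{1/2}.
\]
We use three alternative hypotheses. None restricts the microgeometry, and the conditions on $f$ are needed only near $\overline D$.
\begin{itemize}
\item[(H1)] $n=2$ and $f=0$. The contrast is arbitrary.
\item[(H2)] $n=2$, $f\in L^r$ with $2<r\le\infty$, and $K<2-2/r$.
\item[(H3)] $n\ge3$, $f\in L^r$ with $n<r\le\infty$, and $\frac{\beta-\alpha}{\beta+\alpha}N_n(\gamma)<1$ for some $\gamma\in(1,2-n/r)$.
\end{itemize}
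For bounded $f$ one may choose $\gamma$ so that $\gamma(\gamma+n-2)=\sqrt{2n(n-1)}$. Then
\begin{equation}\label{Nn}
N_n(\gamma)^2=1+\frac{(n-2)^2+4\sqrt{2n(n-1)}}{(\sqrt{2n}-\sqrt{n-1})^2}\le Cn .
\end{equation}
For $n=3$ this equals $(30+17\sqrt3)/4<(27/7)^2$, so (H3) holds whenever $\beta/\alpha\le1.7$.

\begin{Theorem}[Pointwise Factorization]\label{T1}
Under (H1), (H2) or (H3) there are, for small $\ep$, measurable vector fields $\xi^\ep$ such that
\[
\nabla u^\ep(x)=P(x/\ep)\,\xi^\ep(x)\ \text{ a.e. in }D,\qquad \|\xi^\ep-\nabla u^H\|_{L^\infty(D)}\to0 .
\]
\end{Theorem}

Both $P$ and $\nabla u^\ep$ may be unbounded here. The theorem says that the corrector matrix accounts for every singularity of the actual field.

\begin{Theorem}[Exact Formula for Field Concentrations]\label{T2}
Assume (H1), (H2) or (H3), and let $2\le p\le\infty$. If $\chi P\in L^p(Q)$, then \eqref{formula} holds and
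\begin{equation}\label{strong}
\|\chi^\ep(\nabla u^\ep-P^\ep\nabla u^H)\|_{L^p(D)}\to0 .
\end{equation}
If $\chi P\notin L^p(Q)$ and the values of $\nabla u^H$ on $D$ span $\R^n$, then \eqref{formula} holds with both sides infinite.
\end{Theorem}

The spanning condition cannot be dropped. If $\chi P\xi\notin L^p$, then $u^\ep=\ep\Phi^\ep_\xi$ has $u^H=0$, while the left side of \eqref{formula} is infinite.

To describe the limits of the formula, we say that $(A,f)$ has a \emph{hidden $L^p$ concentration} if the following holds for $\Omega=Q$, $D=B_{1/8}$ and $\chi=1$: we have $P\in L^p(Q)$ and $\nabla u^H\in L^\infty(D)$, so that the right side of \eqref{formula} is finite, and yet $\nabla u^\ep\notin L^p(D)$ for every $\ep$. Here $u^\ep$ has zero Dirichlet data, except that in Theorem \ref{T4}(c) with $n$ odd two faces of $Q$ are insulated.

\begin{Theorem}[Complete Range in the Plane]\label{T3}
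Let $n=2$, $K>1$ and $p,r\in[2,\infty]$. Formula \eqref{formula} holds for every $A$ of contrast at most $K^2$ with $P\in L^p(Q)$, every $f\in L^r(\Omega)$ and every sequence \eqref{eq} if and only if
\begin{equation}\label{range}
p<\frac{2K}{K-1}\qquad\text{or}\qquad K<2-\frac2r .
\end{equation}
In all other cases, endpoints included, some such pair $(A,f)$ has a hidden $L^p$ concentration.
\end{Theorem}

Thus for bounded sources in the plane the critical contrast is exactly $4$. In higher dimensions the formula can fail with no source nearby.

\begin{Theorem}[Hidden Concentrations in Higher Dimensions]\label{T4}
Let $n\ge3$. A hidden $L^p$ concentration, with $f$ bounded and zero near $\overline D$, occurs in each of the following cases:
\begin{itemize}
\item[(a)] $K\ge2$ and $p\ge2K/(K-1)$;
\item[(b)] $K>2$ and $p>2(K+1)/(K-2)$, with $P\in L^\infty(Q)$;
\item[(c)] $n\ge n_0$ and $p\ge3n$, with $\beta/\alpha\le1+C_0n^{-1/2}$ and $P\equiv I$.
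\end{itemize}
The constants $n_0$ and $C_0$ are absolute.
\end{Theorem}

By (b), a bounded corrector matrix does not guarantee that the actual field lies in $L^p$ for any given $p>2$. Let $\kappa_n$ be the supremum of the contrasts up to which \eqref{formula} always holds in source-free regions, for all $p$ with $P\in L^p(Q)$. Theorems \ref{T2} and \ref{T4}, together with \eqref{Nn}, give
\[
\kappa_2=\infty,\qquad 1.7<\kappa_3\le4,\qquad \frac c{\sqrt n}\le\kappa_n-1\le\frac C{\sqrt n}\quad(n\ge3).
\]
We do not determine the exact value of $\kappa_n$ for $n\ge3$, and we do not treat the general two-scale coefficients $A(x,y)$ allowed in the lower bound of \cite{L}. The restriction to interior sets $D$ is necessary, as shown at the end of Section 3.

We close with the nearest earlier work. The equality in \cite{L} rests on the uniform gradient estimates of Avellaneda and Lin \cite{AL}. The same argument applies wherever such estimates are known, for instance for continuous or VMO coefficients \cite{CP,Sh}. For measurable coefficients it applies only below the Meyers exponent \cite{Me}, which is $2K/(K-1)$ in the plane \cite{As,LN}. The first alternative in \eqref{range} is a consequence of these known results. Lipton and Mengesha \cite{LM} proved \eqref{formula} with $p=\infty$ for laminates and, using \cite{LiN}, for inclusions with smooth boundaries. Large-scale regularity theory \cite{GNO} allows measurable coefficients, but controls only averages of the field over whole cells.

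The idea that the field becomes regular after division by the gradient of harmonic coordinates is due to Owhadi and Zhang \cite{OZ}. Their theorems impose conditions on the analogue of $P^TAP$: bounded anisotropy in the plane or a Cordes condition in higher dimensions, together with integrability conditions on the reciprocal of its trace. Theorem \ref{T1} assumes nothing about $P$. The sources of our other tools are given where they are used.

\section{Derivation of the exact formulas}

Theorems \ref{T1} and \ref{T2} follow from a local estimate. In it $\ep$ may be any positive number, and under (H1) we put $r=\infty$.

\begin{Lemma}[Local Factorization]\label{local}
Let $R\ge\sqrt n\,\ep$ and $B=B(x_0,2R)$. Suppose that (H1), (H2) or (H3) holds on $B$, and that $v\in H^1(B)$ solves $-\dv(A^\ep\nabla v)=f$. Then for a.e. $x\in B(x_0,R)$ there is $\xi\in\R^n$ with $\nabla v(x)=P^\ep(x)\xi$ and
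\[
|\xi|\le C\left(R^{-n/2}\|\nabla v\|_{L^2(B)}+R^{1-n/r}\|f\|_{L^r(B)}\right).
\]
The constant $C$ is independent of $\ep,R,x_0,v$ and $f$.
\end{Lemma}

For $n\ge3$ we also need a weighted inequality of the kind used by Cordes \cite{Co} and Koshelev \cite{Ko}. Set
\[
\|G\|_\gamma^2=\int_{\R^n}|G|^2|x|^{2-2\gamma-n}\,dx,
\]
and let $X$ be the space of $z\in H^1_{loc}(\R^n\setminus\{0\})$ with $\|\nabla z\|_\gamma+\|z/|x|\|_\gamma<\infty$.

\begin{Lemma}[Weighted Estimate]\label{weight}
Let $1<\gamma<2$. Then $X$ is complete in the norm $\|\nabla z\|_\gamma$. If $\|G\|_\gamma$ and $\||x|h\|_\gamma$ are finite, the equation $\Delta z=\dv G+h$ in $\R^n\setminus\{0\}$ has a unique solution in $X$, and
\[
\|\nabla z\|_\gamma\le N_n(\gamma)\bigl(\|G\|_\gamma+\||x|h\|_\gamma\bigr).
\]
\end{Lemma}

We first deduce the theorems and then prove the lemmas.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
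Since $r>n$, the function $u^H$ is $C^1$ near $\overline D$. Let $\omega$ be a modulus of continuity for its gradient there. Fix a small $R$ and cover $\overline D$ by finitely many balls $B(x_0,R)$ with $x_0\in\overline D$. For each of them put $\eta=\nabla u^H(x_0)$ and
\[
v^\ep=u^\ep-u^H(x_0)-\Phi^\ep_\eta+\eta\cdot x_0 .
\]
This function solves the same equation as $u^\ep$. It converges in $L^2(B(x_0,4R))$ to a function bounded by $4R\,\omega(4R)$. Caccioppoli's inequality gives
\[
\limsup_{\ep\to0}R^{-n/2}\|\nabla v^\ep\|_{L^2(B(x_0,2R))}\le C\bigl(\omega(4R)+R^{1-n/r}\bigr).
\]
By Lemma \ref{local}, the equation $P^\ep(x)\xi=\nabla u^\ep(x)$ is solvable for a.e. $x\in D$. Let $\xi^\ep(x)$ be the solution nearest to $\nabla u^H(x)$. It is independent of $R$, and it is measurable because it is given by the Moore--Penrose inverse of $P^\ep(x)$. The bound in the lemma yields
\[
\limsup_{\ep\to0}\|\xi^\ep-\nabla u^H\|_{L^\infty(D)}\le C\bigl(\omega(4R)+R^{1-n/r}\bigr).
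\]
Now let $R\to0$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
If $\chi P\in L^p(Q)$, then $\chi^\ep P^\ep$ is bounded in $L^p(D)$, so Theorem \ref{T1} gives \eqref{strong}. Suppose that $g$ is constant on the intersection of $D$ with each open cube of a fixed grid. Then
\begin{equation}\label{mean}
\|\chi^\ep P^\ep g\|_{L^p(D)}\to\|\chi(y)P(y)g(x)\|_{L^p(D\times Q)} .
\end{equation}
For finite $p$ this follows from the weak $L^1$ convergence of rescaled periodic functions to their means. For $p=\infty$ it holds because each nonempty piece of $D$ eventually contains a period cell. Uniform approximation extends \eqref{mean} to $g=\nabla u^H$, which proves \eqref{formula}.

If $\chi P\notin L^p(Q)$, then $\{\xi:\chi P\xi\in L^p(Q)\}$ is a proper subspace. By hypothesis $\nabla u^H$ lies outside it on a nonempty open subset of $D$, so the right side of \eqref{formula} is infinite. Apply the first part to $\chi\mathbf 1_{\{|P|\le M\}}$ and let $M\to\infty$ to see that the left side is infinite too. \qed

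\medskip
In the proof of Lemma \ref{local} we rescale so that $R=1$, and write $E=\|\nabla v\|_{L^2(B)}+\|f\|_{L^r(B)}$.

\medskip\noindent{\bf Proof of Lemma \ref{local} for $n=2$.}
Normalize so that $\alpha=1/K$ and $\beta=K$. An $A^\ep$-harmonic function $h$ on a disk has a stream function $\tilde h$, defined by $\nabla\tilde h=JA^\ep\nabla h$, where $J$ is rotation by $\pi/2$. Since
\[
|\eta|^2+|A\eta|^2\le(K+K^{-1})A\eta\cdot\eta,
\]
the map $H=h+i\tilde h$ is $K$-quasiregular. We use three standard facts \cite[Chapters 3 and 5]{AIM}.
\begin{itemize}
\item[(i)] If $H$ is defined on $B(x,t)$, its oscillation on $\overline{B(x,t/2)}$ is at most $C\|\nabla h\|_{L^2(B(x,t))}$.
\item[(ii)] Nonconstant quasiregular maps obey the argument principle, and each zero has positive index.
\item[(iii)] If $F$ is a $K$-quasiconformal homeomorphism of the plane and $0<|y-x|\le|z-x|$, then
\[
|F(z)-F(x)|\le C(K)\left(\frac{|z-x|}{|y-x|}\right)^K|F(y)-F(x)| .
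\]
\end{itemize}

Let $F_\xi=\Phi^\ep_\xi+i\tilde\Phi^\ep_\xi$, with $\tilde\Phi^\ep_\xi(0)=0$. This map is the sum of a continuous periodic map and a linear map of determinant $A^E\xi\cdot\xi$. For $\xi\ne0$, fact (ii) on large circles shows that it takes each value exactly once, so it is $K$-quasiconformal. This univalence is known from \cite{AN}; for linear families of quasiconformal maps see also \cite{AJ}.

Choose $i$ with $|\xi_i|\ge|\xi|/\sqrt2$, and let $z=x+\ep\lceil1/\ep\rceil e_i$. Then $1\le|z-x|\le2$, and the real part of $F_\xi(z)-F_\xi(x)$ is $\xi\cdot(z-x)$. By (iii),
\begin{equation}\label{lower}
|F_\xi(y)-F_\xi(x)|\ge c|\xi|\,|y-x|^K,\qquad|y-x|\le1 .
\end{equation}
So both singular values of the real linear map $\xi\mapsto F_\xi(y)-F_\xi(x)$ are at least $c|y-x|^K$. Its first row is $\Psi(y)-\Psi(x)$, where $\Psi=(\Phi^\ep_{e_1},\Phi^\ep_{e_2})$. Hence
\begin{equation}\label{row}
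|\Psi(y)-\Psi(x)|\ge c|y-x|^K,\qquad|y-x|\le1 .
\end{equation}

We claim that if $h$ is $A^\ep$-harmonic in $B(x,t)$, $t\le1$, and $0<|y-x|<t/2$, then
\begin{equation}\label{key}
|h(y)-h(x)|\le Ct^{-K}\|\nabla h\|_{L^2(B(x,t))}\,|\Psi(y)-\Psi(x)| .
\end{equation}
By \eqref{lower} there is $\xi$ with $F_\xi(y)-F_\xi(x)=H(y)-H(x)$. The map
\[
W=(F_\xi-F_\xi(x))-(H-H(x))
\]
vanishes at both $x$ and $y$. It is quasiregular, since it is formed from the solution $\Phi^\ep_\xi-h$ and its stream function. Suppose that $c|\xi|(t/2)^K$ exceeds the oscillation of $H$ on $\overline{B(x,t/2)}$. Then on $\partial B(x,t/2)$ the map $W$ has the same winding number as $F_\xi-F_\xi(x)$, namely one. This contradicts (ii). So (i) gives $|\xi|\le Ct^{-K}\|\nabla h\|_{L^2(B(x,t))}$. Since $h(y)-h(x)=\xi\cdot(\Psi(y)-\Psi(x))$, the claim follows.

Next we show that for $x\in B(x_0,1)$ and $0<|y-x|<1/2$,
\begin{equation}\label{lip}
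|v(y)-v(x)|\le CE\,|\Psi(y)-\Psi(x)| .
\end{equation}
Under (H1) this is \eqref{key}. Under (H2) put $\sigma=2-2/r>K$. Let $h_j$ be the $A^\ep$-harmonic function in $B(x,2^{-j})$ with the boundary values of $v$. On that disk the energy estimate and the standard $L^\infty$ estimate give
\[
\|\nabla(v-h_j)\|_{L^2}+\|v-h_j\|_{L^\infty}\le C2^{-j\sigma}E .
\]
Choose $m\ge0$ with $2^{-m-2}\le|y-x|<2^{-m-1}$, and write
\[
v=h_0+\sum_{j=1}^m(h_j-h_{j-1})+(v-h_m).
\]
Apply \eqref{key} to $h_0$ and to each difference $h_j-h_{j-1}$. The resulting constants sum to at most $CE\sum_{j\ge0}2^{-j(\sigma-K)}\le CE$. The last term is bounded by $CE|y-x|^\sigma$, which is controlled by \eqref{row}. This proves \eqref{lip}.

By \cite{Me}, $v$ and $\Psi$ belong to $W^{1,q}_{loc}$ for some $q>2$, so they are differentiable almost everywhere. At a point of differentiability, \eqref{lip} gives
\[
|\nabla v(x)\cdot e|\le CE\,|P^\ep(x)^Te|\qquad\text{for all }e\in\R^2 .
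\]
Thus $P^\ep(x)^Te\mapsto\nabla v(x)\cdot e$ is a well defined linear functional of norm at most $CE$ on the range of $P^\ep(x)^T$. The vector $\xi$ representing it has the required properties. \qed

\medskip\noindent{\bf Proof of Lemma \ref{local} for $n\ge3$.}
Normalize so that $\alpha+\beta=2$. Then $|A-I|\le(\beta-\alpha)/(\beta+\alpha)$ in operator norm. Take a common Lebesgue point of $\nabla v$ and $P^\ep$ in $B(x_0,1)$ as the origin, and subtract from $v$ its mean over $B_1$. Let $\varphi\in C_c^\infty(B_1)$ equal one on $B_{1/2}$. Then $\dv(A^\ep\nabla(\varphi v))=\dv G+h$, where
\[
G=vA^\ep\nabla\varphi,\qquad h=A^\ep\nabla v\cdot\nabla\varphi-\varphi f .
\]
The inequalities of Poincar\'e and H\"older give $\|G\|_\gamma+\||x|h\|_\gamma\le CE$. The term containing $f$ is where $\gamma<2-n/r$ is used.

Send $z\in X$ to the solution $\bar z\in X$ of
\[
\Delta\bar z=\dv\bigl(G+(I-A^\ep)\nabla z\bigr)+h .
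\]
By Lemma \ref{weight} and (H3) this is a contraction. Its fixed point satisfies $\|\nabla z\|_\gamma\le CE$, and $\dv(A^\ep\nabla z)=\dv G+h$ away from the origin. The definition of the weight gives, for all $t>0$,
\begin{equation}\label{decay}
t^{-n}\int_{B_t}|\nabla z|^2\le CE^2t^{2\gamma-2},\qquad t^{-n}\int_{B_t}z^2\le t^{2\gamma}\|z/|x|\|_\gamma^2 .
\end{equation}
A point has zero capacity, so $W=\varphi v-z$ is $A^\ep$-harmonic in all of $\R^n$.

We now use the Liouville theorem for bounded measurable periodic coefficients: an entire solution with $t^{-n}\int_{B_t}W^2=O(t^{2\gamma})$ as $t\to\infty$, for some $\gamma<2$, is a constant plus some $\Phi^\ep_\xi$. See \cite{AL2,MS}, or \cite[Corollary 1]{GNO}. Hence
\[
\nabla(\varphi v)-\nabla z=P^\ep\xi .
\]
The ball $B_1$ contains a cube whose side is a multiple of $\ep$ and is at least $1/\sqrt n$. The mean of $P^\ep\xi$ over this cube is $\xi$, so $|\xi|\le CE$. Finally, \eqref{decay} and $\gamma>1$ show that the mean of $\nabla v-P^\ep\xi$ over $B_t$ tends to zero with $t$. Therefore $\nabla v=P^\ep\xi$ at the chosen point. \qed

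\medskip\noindent{\bf Proof of Lemma \ref{weight}.}
Write $x=e^t\theta$ with $\theta\in S^{n-1}$, and put
\[
z=e^{\gamma t}Z,\qquad G=e^{(\gamma-1)t}(G_0\theta+G_1),\qquad h=e^{(\gamma-2)t}H,
\]
where $G_1$ is tangent to the sphere. The weighted norms become $L^2$ norms on $\R\times S^{n-1}$. In particular $X$ becomes $H^1(\R\times S^{n-1})$, with
\[
\|\nabla z\|_\gamma^2=\|\partial_tZ\|^2+\gamma^2\|Z\|^2+\|\nabla_\theta Z\|^2 .
\]
This proves completeness.

Take the Fourier transform in $t$, with dual variable $\tau$, and put $\zeta=\gamma+i\tau$. Expand in orthonormal spherical harmonics $Y$, of degree $\ell$ and eigenvalue $\lambda=\ell(\ell+n-2)$. Let $\hat Z,g_0,\hat H$ be the coefficients of $Z,G_0,H$. Let $g_1$ be the coefficient of $G_1$ in the orthonormal family $\nabla_\theta Y/\sqrt\lambda$, with $g_1=0$ for $\ell=0$. The equation becomes
\[
d\,\hat Z=(\zeta+n-2)g_0-\sqrt\lambda\,g_1+\hat H,
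\]
where
\[
d=\zeta(\zeta+n-2)-\lambda=(\zeta-\ell)(\zeta+\ell+n-2)\ne0 .
\]
This determines $\hat Z$. We have $|\zeta+n-2|\ge1$ and
\[
(|\zeta|^2+\lambda)(|\zeta+n-2|^2+\lambda)=|d|^2+\lambda(2\gamma+n-2)^2 .
\]
Cauchy's inequality therefore gives
\[
\sqrt{|\zeta|^2+\lambda}\;|\hat Z|\le\left(1+\frac{\lambda(2\gamma+n-2)^2}{|d|^2}\right)^{1/2}\left(\sqrt{|g_0|^2+|g_1|^2}+|\hat H|\right).
\]
The modulus $|d|$ is smallest at $\tau=0$. There it equals $|\mu-\lambda|$, with $\mu=\gamma(\gamma+n-2)\in(n-1,2n)$. The function $\lambda/(\mu-\lambda)^2$ increases for $\lambda<\mu$ and decreases for $\lambda>\mu$, so its largest value occurs at $\ell=1$ or $\ell=2$. Plancherel's theorem and Bessel's inequality complete the proof. \qed

\section{Explicit counterexamples from shielded Schulgasser crystallites}

We combine two kinds of radially anisotropic crystallites, planar versions of those in \cite{Sc,L}. A large crystallite shields its center from a uniform applied field, and small crystallites near that center amplify whatever field reaches them. The two effects balance in the cell problem. A source inside the shield upsets the balance.

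Let $F$ be a $K$-quasiconformal map of the plane such that $F(y)-y$ is periodic, and let $F'$ be its Jacobian matrix. Put
\begin{equation}\label{AF}
A=(\det F')\,(F'^TF')^{-1}.
\end{equation}
The eigenvalues of $A$ lie in $[1/K,K]$. Quasiconformal changes of variable preserve $H^1_{loc}$, and
\begin{equation}\label{change}
\int A\nabla(U\circ F)\cdot\nabla(\varphi\circ F)\,dy=\int\nabla U\cdot\nabla\varphi\,dw .
\end{equation}
So the components of $F$ are $A$-harmonic, and $P=F'^T$.

Fix $K>1$ and $2K/(K-1)\le p\le\infty$. For $j\ge1$ set
\[
s=\min(K,2),\qquad t_j=\exp(-\exp 2^j),\qquad\delta_j=2^{-j-1}t_j .
\]
Define a continuous increasing function $\rho$ as follows. Let $\rho(t)=t$ for $t\ge1/4$. Let $t\rho'/\rho=1$ on the disjoint intervals $|\log(t/t_j)|<2^{-j}$, and let $t\rho'/\rho=s$ on the rest of $(0,1/4)$. The logarithmic lengths of the intervals are summable, so
\[
ct^s\le\rho(t)\le Ct^s\qquad(0<t<1/4).
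\]
Also $\rho(t)/t$ is nondecreasing and at most one. The shield is the Lipschitz map $F_0(y)=\rho(|y|)y/|y|$. On the disk $V_j=B(t_je_1,\delta_j)$ it is a dilation $y\mapsto c_jy$ with $c_j\le1$.

Let $G$ be the identity outside the disks $V_j$. On $V_j$ put
\[
G(t_je_1+z)=t_je_1+\left(\frac{\max(|z|,d_j)}{\delta_j}\right)^{1/K-1}z,\qquad0<d_j\le\delta_j .
\]
Then $G(V_j)=V_j$ and $\det G'\ge1/K$. Define $F=F_0\circ G$ on $Q$, and extend $F(y)-y$ periodically.

The norm $\|F'\|_{L^p(V_j)}$ depends continuously on $d_j$. It is at most $2^{-j/p}$ when $d_j=\delta_j$. It tends to infinity as $d_j\to0$, because $p(1-1/K)\ge2$. So we may choose $d_j$ with
\begin{equation}\label{tune}
\|F'\|_{L^p(V_j)}=2^{-j/p},
\end{equation}
where the right side is $1$ if $p=\infty$. Then $F'\in L^p(Q)$. Since $F_0$ is conformal on each $V_j$, the homeomorphism $F$ is $K$-quasiconformal. The conductivity \eqref{AF} therefore has contrast at most $K^2$, and $P\in L^p(Q)$.

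\begin{Lemma}[Response to a Shielded Source]\label{source}
Let $v\in H^1(B_{1/4})$ solve $-\dv(A\nabla v)=h$, where $|h(y)|\le C|y|^{s-2}$. Put
\[
I_j=\int_{4t_j<|y|<1/4}\frac{y_1}{|y|}\,\frac{h(y)}{\rho(|y|)}\,dy .
\]
If $|I_j|\ge c2^j$ for large $j$, then $\nabla v$ is not in $L^p$ on any neighborhood of the origin.
\end{Lemma}

\noindent{\bf Proof.}
Let $U=v\circ F^{-1}$. By \eqref{change}, $-\Delta U$ is the image under $F_0$ of the measure $\bar h\,dy$, where $\bar h=(h/\det G')\circ G^{-1}$. Note that $\bar h=h$ outside the disks $V_j$, and that $|\bar h|\le C|y|^{s-2}$. The function $U$ differs from the logarithmic potential of that image measure by a harmonic function. With $\Gamma(z)=z/|z|^2$ we obtain
\[
2\pi\nabla U(w)=\int_{B_{1/4}}\Gamma(F_0(y)-w)\,\bar h(y)\,dy+O(1)
\]
for a.e. $w$ near zero. Take $w\in F(V_j)$, so that $w=F_0(y_*)$ for some $y_*\in V_j$.

For $|y|\le4t_j$ we have $|F_0(y)-w|\ge ct_j^{s-1}|y-y_*|$. Indeed, $\rho'$ and $\rho/t$ are comparable to $t_j^{s-1}$ on $[t_j/4,4t_j]$, while for $|y|<t_j/4$ one has $|w|-|F_0(y)|\ge ct_j^s$. This region thus contributes at most
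\[
Ct_j^{1-s}\int_{|y|\le4t_j}\frac{|y|^{s-2}}{|y-y_*|}\,dy\le C .
\]
For $|y|>4t_j$ we have $|F_0(y)|\ge2|w|$, so
\[
|\Gamma(F_0(y)-w)-\Gamma(F_0(y))|\le Ct_j^s|y|^{-2s}.
\]
The integral of this error against $|y|^{s-2}$ is bounded independently of $j$. Replacing $\bar h$ by $h$ in the remaining integral costs at most $C\sum_i|V_i|t_i^{-2}<\infty$.

It follows that $2\pi\partial_1U=I_j+O(1)$ a.e. on $F(V_j)$. Since $|\nabla v|\ge K^{-1}|F'|\,|(\nabla U)\circ F|$, equation \eqref{tune} gives $\|\nabla v\|_{L^p(V_j)}\ge c2^{j-j/p}\to\infty$. \qed

\medskip\noindent{\bf Proof of necessity in Theorem \ref{T3}.}
If \eqref{range} fails, the construction applies and $s\ge2-2/r$. On $Q$ take
\[
f(x)=\frac{x_1|x|^{s-3}}{\log(1/|x|)} .
\]
This function is in $L^{r_0}$, where $r_0=2/(2-s)\in(2,\infty]$ and $r_0\ge r$. In particular $\nabla u^H$ is bounded on $D$.

Fix $\ep$, and put $v(y)=u^\ep(\ep y)$ and $h(y)=\ep^2f(\ep y)$. With constants depending on $\ep$,
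\[
I_j\ge c\int_{4t_j}^{1/4}\frac{dt}{t\log(1/(\ep t))}\ge c\,2^j-C .
\]
Lemma \ref{source} shows that $\nabla u^\ep\notin L^p(D)$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T4}(a).}
In a cylindrical medium, current along the axis acts as a source in the cross section. Write $y'=(y_1,y_2)$, and let $a(y')=1+y_1/(2|y'|)$ on the planar cell, extended periodically. With $A$ as above, take the conductivity
\begin{equation}\label{cyl}
\operatorname{diag}\bigl(A(y'),\,a(y')I_{n-2}\bigr).
\end{equation}
Since $K\ge2$, its eigenvalues lie in $[1/K,K]$. Its corrector matrix is $\operatorname{diag}(P,I_{n-2})$.

Let $f_0\ge0$ be a nonzero smooth function, compactly supported in the planar cell outside $\overline{B_{1/4}}$. Take $f=f_0(x')\prod_{i\ge3}\cos\pi x_i$. Then $u^\ep=v^\ep(x')\prod_{i\ge3}\cos\pi x_i$, where $v^\ep$ has zero boundary values and
\[
-\dv(A^\ep\nabla v^\ep)+(n-2)\pi^2a^\ep v^\ep=f_0 .
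\]
By the maximum principle and Harnack's inequality, $v^\ep$ is positive and locally H\"older continuous. For fixed $\ep$, the planar function $v(y)=v^\ep(\ep y)$ thus satisfies
\begin{equation}\label{cross}
-\dv(A\nabla v)=-\nu av\ \text{ in }B_{1/4},\qquad\nu=(n-2)\pi^2\ep^2,\qquad v(0)>0 .
\end{equation}
Here $s=2$, so Lemma \ref{source} applies with $h=-\nu av$. In polar coordinates $\int_0^{2\pi}a\cos\theta\,d\theta=\pi/2$. H\"older continuity then gives
\[
I_j=-\frac{\pi\nu v(0)}2\int_{4t_j}^{1/4}\frac{t\,dt}{\rho(t)}+O(1).
\]
Hence $|I_j|\ge c\exp 2^j$ for large $j$, and $\nabla u^\ep\notin L^p(D)$. Since $f=0$ near $\overline D$, the limit $u^H$ is smooth there. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T4}(b).}
We use \eqref{cyl} and the same $f$, but a different planar map. Redefine the radii by
\[
t_1=\tfrac14,\qquad q_j=t_j^{\,j},\qquad\tau_j=q_jt_j,\qquad t_{j+1}=q_j^{K+1}t_j .
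\]
Let $\rho$ be continuous with $\rho(t)=t$ for $t\ge1/4$. Let $t\rho'/\rho$ equal $K$ on $(\tau_j,t_j)$ and $1/K$ on $(t_{j+1},\tau_j)$. Then $\rho(t_j)=t_j$, $\rho(\tau_j)=q_j^Kt_j$ and $\rho(t)\le t$. The map $F(y)=\rho(|y|)y/|y|$ is Lipschitz and $K$-quasiconformal, so $P$ is bounded. The radial and tangential eigenvalues of \eqref{AF} are $\rho/(t\rho')$ and $t\rho'/\rho$.

As before we arrive at \eqref{cross}. Put
\[
\phi(t)=\int_0^{2\pi}v\cos\theta\,d\theta,\qquad g(t)=\nu\int_0^{2\pi}av\cos\theta\,d\theta,\qquad\psi=\phi/\rho .
\]
Then $g(t)\to\pi\nu v(0)/2>0$ as $t\to0$, and \eqref{cross} gives
\[
\left(\frac{\rho^3}{\rho'}\psi'\right)'=t\rho g .
\]
The quantity in parentheses equals $\rho(\rho\phi'/\rho'-\phi)$. It tends to zero along some sequence $t\to0$, because $v$ is bounded and has finite energy. Integrating from zero, and using $\rho(t/2)\ge2^{-K}\rho(t)$, we find $\psi'(t)\ge ct/\rho(t)$ for small $t$. Therefore
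\[
-\psi(t_{j+1})\ge c\,\frac{\tau_j^2}{\rho(\tau_j)}-C=c\,t_j^{\,1-j(K-2)}-C .
\]
If $\nabla v$ were in $L^p$ near zero, Morrey's inequality would give
\[
|\psi(t_{j+1})|\le Ct_{j+1}^{-2/p}=Ct_j^{-2(1+j(K+1))/p}.
\]
Since $K-2>2(K+1)/p$, these bounds are incompatible for large $j$. \qed

\medskip
The same change of variables shows why $D$ must avoid the boundary. Take $F(y)=(y_1,\,y_2+\tau\operatorname{dist}(y_1,\mathbb Z))$ with $\tau>0$. Then \eqref{AF} is a laminate with bounded $P$, and its contrast tends to one as $\tau\to0$. Solve the Dirichlet problem on $Q$ with a nonzero source $0\le f\in C_c^\infty(Q)$. The map $\ep F(\cdot/\ep)$ carries the lower side of $Q$ to a sawtooth with reentrant corners. Near each such corner $u^\ep$ becomes a positive harmonic function vanishing on the boundary, so its gradient is unbounded. But $u^H$ is smooth up to the open lower side. So \eqref{formula} fails for $p=\infty$ on a small half disk attached to that side.

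\section{Optimality of the thresholds}

Two statements remain: that the planar counterexamples cover all cases of failure, and that the order $n^{-1/2}$ supplied by (H3) cannot be improved.

\medskip\noindent{\bf Proof of sufficiency in Theorem \ref{T3}.}
If $K<2-2/r$, Theorem \ref{T2} applies. Otherwise choose $p<p_1<q<2K/(K-1)$. For a square $S$ of side $t$, let $3S$ be its concentric triple. Astala's theorem (\cite{As,LN}, \cite[Chapters 13 and 14]{AIM}) gives, for $h$ that is $A^\ep$-harmonic in $3S$,
\begin{equation}\label{astala}
\|\nabla h\|_{L^q(S)}\le C(K,q)\,t^{2/q-1}\|\nabla h\|_{L^2(3S)} .
\end{equation}
In particular $P\in L^q(Q)$.

To include the source, fix a dyadic square $S_0$ with $3S_0\subset\Omega$. For each dyadic $S\subset S_0$ of side $2^{-j}$, let $h_S$ be $A^\ep$-harmonic in $3S$ with the boundary values of $u^\ep$. Then
\[
\|\nabla(u^\ep-h_S)\|_{L^2(3S)}\le C2^{-j}\|f\|_{L^2(3S)} .
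\]
So the fields $g_j=\sum_S\mathbf 1_S\nabla h_S$ converge to $\nabla u^\ep$ in $L^2(S_0)$. Let $S'$ be the parent of $S$, and apply \eqref{astala} to $h_S-h_{S'}$. This gives
\[
\|g_j-g_{j-1}\|_{L^q(S_0)}^q\le C4^{-j}\sum_S\|f\|_{L^2(3S')}^q\le C4^{-j}\|f\|_{L^2(\Omega)}^q .
\]
Summing the norms over $j$, and applying \eqref{astala} to $h_{S_0}$, we see that $\nabla u^\ep$ is bounded in $L^q(S_0)$. By a finite covering it is bounded in $L^q(D)$.

We finish along the lines of \cite[Section 4]{L}. The field $\nabla u^H$ is in $H^1_{loc}$, hence in $L^t(D)$ for every finite $t$. So $\nabla u^\ep-P^\ep\nabla u^H$ is bounded in $L^{p_1}(D)$. It tends to zero in $L^1(D)$ by the corrector theorem of Murat and Tartar \cite{MT}, and therefore in $L^p(D)$. Finally, \eqref{mean} extends to $g=\nabla u^H$ by approximation in $L^t(D)$, where $1/t=1/p-1/q$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T4}(c).}
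We construct a conical conductivity with divergence-free columns. Its equation then also has nondivergence form, a setting in which non-Lipschitz solutions go back to Safonov \cite{Sa}. It suffices to treat large even $n=2m$. For odd $n$, add a variable with unit conductivity on which nothing depends, and insulate the two new faces.

\emph{The conductivity.} Write $y=(y',y'')\in\R^m\times\R^m$, and introduce polar coordinates by
\[
\sigma_1=|y'|=t\cos(\tfrac\pi4+\theta),\qquad\sigma_2=|y''|=t\sin(\tfrac\pi4+\theta).
\]
Fix a smooth cutoff $\varphi$ equal to one on $[0,\frac14]$ and to zero on $[\frac13,\infty)$. In the $(\sigma_1,\sigma_2)$ plane define
\[
M=I+\varphi(t)b(\theta)(e_t\otimes e_\theta+e_\theta\otimes e_t),\qquad b(\theta)=\varphi\!\left(\frac{\sqrt n\,|\theta|}{8\pi}\right)\tan2\theta,
\]
and, in terms of the Cartesian entries of $M$,
\[
a_i=\sum_{l=1}^2\left(\frac{\sigma_i}{\sigma_l}M_{li}+\frac{\sigma_i}{m-1}\,\partial_{\sigma_l}M_{li}\right),\qquad i=1,2 .
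\]
Let $A$ act as $M$ on the span of $(y'/|y'|,0)$ and $(0,y''/|y''|)$. Let it act as $a_1I$ and $a_2I$ on the tangent spaces of the spheres $|y'|=\sigma_1$ and $|y''|=\sigma_2$, respectively.

We have $|M-I|\le Cn^{-1/2}$ and $t|\nabla M|\le C$. Also $\sigma_1$ and $\sigma_2$ are comparable on the support of $M-I$. Hence $|A-I|\le Cn^{-1/2}$. The periodic extension of $A$ is smooth outside $\mathbb Z^n$.

Put $\varpi=(\sigma_1\sigma_2)^{m-1}$. A coordinate of $y'$ (for $i=1$) or of $y''$ (for $i=2$) has the form $\sigma_iY$, where $Y$ is a spherical harmonic of degree one on $S^{m-1}$. By the choice of $a_i$,
\[
\dv(A\nabla(\sigma_iY))=\left(\varpi^{-1}\dv_\sigma(\varpi Me_i)-\frac{(m-1)a_i}{\sigma_i}\right)Y=0 .
\]
Points have zero capacity, so all linear functions are $A$-harmonic and $P\equiv I$.

\emph{A singular subsolution.} On the cone $\mathcal C=\{0<\theta<2\pi/\sqrt n,\ 0<t<1/8\}$ we have $b=\tan2\theta$ and $\partial_\theta\log\varpi=-(n-2)b$. A direct computation there gives
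\[
\dv\bigl(A\nabla(t^{1/2}\psi(\theta))\bigr)=t^{-3/2}\left(\psi''+b\psi'+\tfrac12\bigl(n-\tfrac32+b'-(n-2)b^2\bigr)\psi\right).
\]
For $\psi=(\cos2\theta)^{1/4}\sin(\sqrt n\,\theta/2)$ the right side equals
\[
\tfrac14t^{-3/2}\bigl(n-3-(2n-3)b^2\bigr)\psi .
\]
This is nonnegative for large $n$, since $b^2\le C/n$. So $t^{1/2}\psi$ is a positive $H^1$ subsolution in $\mathcal C$ that vanishes on the lateral boundary.

Let $\Pi$ average a function over $O(m)\times O(m)$ and then take its odd part under $y'\leftrightarrow y''$. This operator preserves $A$-harmonic functions in $B_{1/4}$. Let $z$ be $A$-harmonic in $B_{1/4}$ with boundary values $\sigma_2^2-\sigma_1^2$, so that $\Pi z=z$. The maximum principle and Hopf's lemma give $z\ge c\theta$ on $\{t=1/8,\ \theta\ge0\}$.

Suppose that $v$ is $A$-harmonic and sufficiently close to $z$ in $L^2(B_{1/4})$. By interior estimates, $\Pi v$ is close to $z$ in $C^1$ near the sphere $t=1/8$. It also vanishes where $\theta=0$. Hence $\Pi v\ge c\theta/2$ on $\{t=1/8,\ \theta\ge0\}$. The maximum principle gives first $\Pi v\ge0$ on $\{t<1/8,\ \theta>0\}$, and then $\Pi v\ge c't^{1/2}\psi$ in $\mathcal C$. Consequently
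\begin{equation}\label{sing}
\limsup_{y\to0}|y|^{-2/3}|v(y)-v(0)|=\infty .
\end{equation}
By Morrey's inequality, $\nabla v$ is then not in $L^{3n}$ near zero.

\emph{A source that works for every $\ep$.} Fix a ball $O$ with closure in $Q\setminus\overline{B_{1/4}}$. For $f\in L^\infty(O)$, extended by zero, let $u^\ep_f\in H^1_0(Q)$ be the solution with source $f$. We claim that for fixed $\ep$ these solutions approximate $z_\ep=z(\cdot/\ep)$ in $L^2(B_{\ep/4})$. The proof is the duality argument of Lax \cite{La}.

Suppose that $g\in L^2(B_{\ep/4})$ is orthogonal to all $u_f^\ep$. Extend $g$ by zero, and let $w\in H^1_0(Q)$ solve $-\dv(A^\ep\nabla w)=g$. Then $w=0$ on $O$. The coefficients are smooth outside a finite set, so unique continuation gives $w=0$ in $Q\setminus\overline{B_{\ep/4}}$. Thus $w\in H_0^1(B_{\ep/4})$, and
\[
\int_{B_{\ep/4}}g\,z_\ep\,dx=\int_{B_{\ep/4}}A^\ep\nabla w\cdot\nabla z_\ep\,dx=0 .
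\]
This proves the claim.

It follows that the sources $f$ for which $u_f^\ep$ fails to satisfy \eqref{sing} form a proper linear subspace of $L^\infty(O)$. This subspace is the union over $l\in\mathbb N$ of the closed sets
\[
\bigl\{f:\ |u_f^\ep(x)-u_f^\ep(0)|\le l|x|^{2/3}\text{ on }B_{1/4}\bigr\},
\]
each of which therefore has empty interior. There are countably many pairs $(\ep,l)$, so Baire's theorem provides one $f$ outside all of these sets. For this $f$ we have $\nabla u^\ep\notin L^p(D)$ for every $\ep$ and every $p\ge3n$, while $u^H$ is harmonic near $\overline D$. \qed

\end{document}
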